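# A short proof of the Béthuel–Danchin–Smets theorem on long waves for the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Béthuel, Danchin and Smets proved that long-wave perturbations of a constant solution of the Gross–Pitaevskii equation stay free of vortices for a long time, with Sobolev bounds that lose no derivative. We obtain their theorem from the unweighted energy inequality for a symmetric hyperbolic system. We apply this inequality to Grenier's complex-amplitude system and to its time derivative. The proof is self-contained and treats all real exponents $s>1+N/2$ at once.

## 1. The result

Let $\Psi$ solve $i\Psi_t+\Delta\Psi=(|\Psi|^2-1)\Psi$ on $\mathbb R^N$. Then $\psi(x,t)=\Psi(x/\varepsilon,t/\varepsilon)$ solves

$$i\varepsilon\psi_t+\varepsilon^2\Delta\psi=(|\psi|^2-1)\psi. \tag{1}$$

If $\psi$ does not vanish, write $\psi=\rho e^{i\varphi}$, $\rho^2=1+\varepsilon a/\sqrt2$ and $u=2\nabla\varphi$. This gives the system studied in [BDS]:

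$$a_t+\sqrt2\operatorname{div}u=-\varepsilon\operatorname{div}(au),\qquad u_t+\sqrt2\,\nabla a=-\varepsilon\,u\cdot\nabla u+2\varepsilon\nabla\frac{\Delta\rho}{\rho}. \tag{2}$$

Solutions of (2) are always understood to have $\rho>0$. Write $\|\cdot\|_\sigma$ for the $H^\sigma(\mathbb R^N)$ norm, and set

$$\|(a,u)\|_{s,\varepsilon}=\|a\|_s+\varepsilon\|\nabla a\|_s+\|u\|_s.$$

**Theorem 1.** *Let $N\ge1$ and $s>1+N/2$. There are $c,C>0$, depending only on $s$ and $N$, with the following property. Let $\varepsilon>0$, let $(a^0,u^0)\in H^{s+1}\times H^s$ with $u^0=2\nabla\varphi^0$, and suppose that*

$$m:=\varepsilon\big(\|a^0\|_s+\|u^0\|_s\big)\le c.$$

*Then (2) has a unique solution $(a,u)\in C([0,T];H^{s+1}\times H^s)$ with these data, where $T=c/m$ (any $T$ if $m=0$). On $[0,T]$,*

$$\tfrac12\le\rho\le2,\qquad \|(a,u)(t)\|_{s,\varepsilon}\le C\|(a^0,u^0)\|_{s,\varepsilon}. \tag{3}$$

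This is the main theorem of [BDS] (Theorem 1 there), slightly strengthened: the smallness condition and the lifespan involve $\|a^0\|_s$ instead of $\|a^0\|_{s+1}$. Two points that are implicit in [BDS] are explicit here.

* **The velocity is a gradient.** This is how $u$ is defined in [BDS], and the proof there begins by forming the wave function of the data. No decay of $\varphi^0$ is assumed.
* **The norm in (3) carries a factor $\varepsilon$ on the top derivative of $a$.** In [BDS] it is printed simply as the $H^{s+1}\times H^s$ norm. The quantity estimated in their proof is $\|(a,u,\nabla\log\rho^2)\|_s$, which is equivalent to $\|(a,u)\|_{s,\varepsilon}$. Section 4 shows that the inequality is false without the factor $\varepsilon$, so (3) is its correct form.

A variant of the argument gives the longer lifespans of [BDS, Theorem 3].

**Theorem 2.** *Let $N\ge2$ and $s>2+N/2$. Take $p=2$ if $N\ge4$, any $p\in(2,\infty)$ if $N=3$, and $p=4$ if $N=2$. Then Theorem 1 holds with $T=c\,m^{-p'}$, where $p'=p/(p-1)$. The constants may also depend on $p$.*

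We do not revisit the comparisons with linear flows that [BDS] derives from these bounds.

### Earlier proofs

The proof in [BDS], inspired by [BDD], uses an extended system for $a$ and $u-i\nabla\log\rho^2$. Its nonlinear terms lose a derivative in the usual energy estimate. The loss is cancelled by an energy weighted with the unknown density. Noninteger $s$ is handled by Littlewood–Paley theory and a paraproduct commutator lemma. Existence comes from a separate Cauchy theory for (1) on nondecaying backgrounds, combined with a stopping time and continuity of the flow.

The later treatments known to me keep the extended system and the solution-dependent weight. They include the survey [CDS, §3] and the extensions to general Euler–Korteweg fluids [BC, AV, KTY]. The recent papers [AV, KTY] take local existence from [BDD]. The $\varepsilon$-dependent norm appears explicitly in [BC].

Grenier [G] introduced a different formulation, $\psi=Ae^{i\theta}$ with $A$ complex; see [AC] for nonzero conditions at infinity. It is symmetric hyperbolic and controls $(A-1,\nabla\theta)$ in $H^s$. Since $u$ contains $\nabla A$, this controls $(a,u)$ only in $H^s\times H^{s-1}$, one derivative short of Theorem 1.

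### What is new

The missing derivative follows from the same energy inequality. The time derivative of Grenier's unknown solves the linearized system, so it stays bounded in $H^{s-1}$. The equation then bounds $\varepsilon\Delta A$ in $H^{s-1}$, which is exactly what (3) requires.

Thus Theorem 1 needs no weighted energy, no cancellation between nonlinear and dispersive terms, no dyadic decomposition, and no previous existence theorem for a PDE. Its whole proof is Section 2.

The ingredients are classical. Besides Grenier's system, we use the Friedrichs approximation scheme (see [M]) and the exchange of $\partial_t$ for $\Delta$, familiar from Kato's $H^2$ theory of Schrödinger equations [K]. I have not found them combined to prove this theorem.

Throughout, constants in $\lesssim$ are independent of $\varepsilon$. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\Lambda=\langle D\rangle$. We use that $H^\sigma$ is an algebra embedded in $L^\infty$ when $\sigma>N/2$.

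## 2. Proof of Theorem 1

### 2.1. A symmetric system

For complex $A$, real $\theta$ and $v=2\varepsilon\nabla\theta$, the product rule gives

$$\begin{aligned}
e^{-i\theta}\big(i\varepsilon\partial_t+\varepsilon^2\Delta+1-|A|^2\big)(Ae^{i\theta})
={}&i\varepsilon\big(A_t+v\cdot\nabla A+\tfrac12A\operatorname{div}v-i\varepsilon\Delta A\big)\\
&-A\big(\varepsilon\theta_t+\tfrac14|v|^2+|A|^2-1\big).
\end{aligned}\tag{4}$$

Following Grenier, we ask both brackets on the right to vanish, and take the gradient of the second:

$$A_t+v\cdot\nabla A+\tfrac12A\operatorname{div}v=i\varepsilon\Delta A,\qquad v_t+v\cdot\nabla v+2\nabla|A|^2=0. \tag{5}$$

Put $A=1+\alpha$ and $U=(\alpha,v)$. Give $\mathbb C\times\mathbb R^N$ the real inner product $8\operatorname{Re}(\bar\alpha\alpha')+v\cdot v'$, and let $\langle\cdot,\cdot\rangle_\sigma$ be the resulting inner product on $H^\sigma$. Then (5) reads

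$$U_t=LU+B(U,U),\qquad B(U,V)=-\sum_jS_j(U)\,\partial_jV, \tag{6}$$

where

$$\begin{aligned}
L(\alpha,v)&=\big(i\varepsilon\Delta\alpha-\tfrac12\operatorname{div}v,\ -4\nabla\operatorname{Re}\alpha\big),\\
S_j(\alpha,v)(\beta,w)&=\big(v_j\beta+\tfrac12\alpha w_j,\ v_jw+4\operatorname{Re}(\bar\alpha\beta)e_j\big).
\end{aligned}$$

Integration by parts gives $\langle LV,V\rangle_\sigma=0$. The matrices $S_j(U)$ are linear in $U$ and independent of $\varepsilon$. They are symmetric, because the bilinear form of $S_j(\alpha,v)-v_jI$ is

$$4w_j\operatorname{Re}(\bar\alpha\beta')+4w_j'\operatorname{Re}(\bar\alpha\beta).$$

We need only the following standard estimate.

**Lemma 3.** *There is $K=K(s,N)$ such that, for $U\in H^s$,*

$$\begin{aligned}
|\langle B(U,V),V\rangle_\sigma|&\le K\|U\|_s\|V\|_\sigma^2 &&(\sigma\in\{0,s-1,s\},\ V\in H^{\sigma+1}),\\
\|B(V,U)\|_\sigma&\le K\|U\|_s\|V\|_\sigma &&(\sigma\in\{0,s-1\},\ V\in H^\sigma).
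\end{aligned}$$

*Proof.* The second bound holds because $H^{s-1}$ is an algebra embedded in $L^\infty$.

For the first, symmetry and integration by parts give

$$|\langle B(U,\Lambda^\sigma V),\Lambda^\sigma V\rangle_0|\lesssim\|\nabla U\|_{L^\infty}\|V\|_\sigma^2.$$

It remains to bound $[\Lambda^\sigma,S_j(U)]\partial_jV$ in $L^2$. We have

$$\big|\langle\zeta+\eta\rangle^\sigma-\langle\eta\rangle^\sigma\big|\,|\eta|\lesssim|\zeta|\langle\eta\rangle^\sigma+\langle\zeta\rangle^s\langle\eta\rangle^{\sigma+1-s}.$$

Indeed, use the mean value theorem if $|\zeta|\le\langle\eta\rangle/2$, and use $\langle\eta\rangle\lesssim\langle\zeta\rangle$ otherwise. By Plancherel and Young, the commutator has norm at most a constant times

$$\big\||\zeta|\hat U\big\|_{L^1}\|V\|_\sigma+\|U\|_s\big\|\langle\eta\rangle^{\sigma+1-s}\hat V\big\|_{L^1}.$$

Since $\langle\cdot\rangle^{1-s}\in L^2$, Cauchy–Schwarz bounds this by $C\|U\|_s\|V\|_\sigma$. ∎

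### 2.2. The solution and its time derivative

**Proposition 4.** *Let $U_0=(\alpha_0,v_0)\in H^{s+1}\times H^s$, with $\operatorname{curl}v_0=0$ and $\|U_0\|_s\le R$. For $|t|\le1/(2KR)$, equation (6) has a solution $U\in C(H^s)\cap C^1(H^{s-1})$ with $U(0)=U_0$, $\operatorname{curl}v=0$, and*

$$\|U(t)\|_s\le\frac{\|U_0\|_s}{1-KR|t|},\qquad\|U_t(t)\|_{s-1}\le\frac{\|U_t(0)\|_{s-1}}{(1-KR|t|)^2}. \tag{7}$$

*Proof.* **Bounds.** Let $P_k$ be the Fourier projection onto $|\xi|\le k$. Solve the ordinary differential equation

$$U^k_t=LU^k+P_kB(U^k,U^k),\qquad U^k(0)=P_kU_0,$$

in the closed subspace of $P_kL^2$ where $\operatorname{curl}v=0$. The right side preserves this subspace, since $v\cdot\nabla v=\frac12\nabla|v|^2$ there. The derivative $W=U_t^k$ satisfies

$$W_t=LW+P_k\big(B(U^k,W)+B(W,U^k)\big).$$

Lemma 3 gives

$$\Big|\frac d{dt}\|U^k\|_s\Big|\le K\|U^k\|_s^2,\qquad\Big|\frac d{dt}\|W\|_{s-1}\Big|\le2K\|U^k\|_s\|W\|_{s-1}.$$

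So $U^k$ exists on the stated interval and satisfies (7). Moreover, $U^k_t(0)\to LU_0+B(U_0,U_0)$ in $H^{s-1}$, because $\alpha_0\in H^{s+1}$.

**Convergence.** Suppose that $U,U'$ are bounded in $H^s$, have time derivatives bounded in $H^{s-1}$, and solve (6) up to errors $f,f'$. With $V=U-U'$ we have $B(U,U)-B(U',U')=B(U,V)+B(V,U')$. Hence

$$\Big|\frac d{dt}\|V\|_0\Big|\le K\big(\|U\|_s+\|U'\|_s\big)\|V\|_0+\|f-f'\|_0. \tag{8}$$

The error of $U^k$ is $(P_k-1)B(U^k,U^k)$, which is $O(k^{1-s})$ in $L^2$. Therefore $U^k$ converges in $C(L^2)$, and by interpolation in $C(H^\sigma)$ for all $\sigma<s$. It follows that $U^k_t$ converges in $C(H^{-1})$ and that the limit $U$ solves (6). By the uniform bounds, $(U,U_t)$ is weakly continuous in $H^s\times H^{s-1}$ and satisfies (7).

**Continuity.** The denominators in (7) tend to $1$ as $t\to0$. Together with weak continuity, this gives strong continuity of $(U,U_t)$ at $t=0$. At any other time $t_0$, the first equation of (5) gives $\Delta\alpha(t_0)\in H^{s-1}$. So we may restart the construction from $U(t_0)$. By (8), the new solution agrees with $U$ near $t_0$. This gives continuity at $t_0$. ∎

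### 2.3. Existence and the bound (3)

Set $\mu=\varepsilon\|(a^0,u^0)\|_{s,\varepsilon}$, so that $m\le\mu$. Take

$$A_0=\rho^0=(1+\varepsilon a^0/\sqrt2)^{1/2},\qquad v_0=\varepsilon u^0.$$

If $c$ is small, the binomial series in the algebra $H^s$ gives $\|A_0^{\pm1}-1\|_s\lesssim m$. Since $\nabla A_0=\varepsilon\nabla a^0/(2\sqrt2A_0)$, we also have $\varepsilon\|\nabla A_0\|_s\lesssim\mu$. Thus $\|U_0\|_s\lesssim m$ and, by (6), $\|U_t(0)\|_{s-1}\lesssim\mu$. For small $c$, Proposition 4 gives a solution on $[0,c/m]$ with

$$\|U\|_s\lesssim m,\qquad\|U_t\|_{s-1}\lesssim\mu. \tag{9}$$

Decreasing $c$ if necessary, we get $|A-1|\le\frac12$ and $\|A^{-1}-1\|_s\lesssim m$.

Now read the first equation of (5) as an elliptic equation:

$$i\varepsilon\Delta A=A_t+v\cdot\nabla A+\tfrac12A\operatorname{div}v.$$

Its right side is continuous in $H^{s-1}$, with norm $\lesssim\mu$. Hence $A-1\in C(H^{s+1})$ and

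$$\varepsilon\|\nabla A\|_s\lesssim\varepsilon\|\Delta A\|_{s-1}+\varepsilon\|\nabla A\|_0\lesssim\mu+\varepsilon\|\nabla A\|_0. \tag{10}$$

Define

$$\theta(t)=\varphi^0-\frac1\varepsilon\int_0^t\big(\tfrac14|v|^2+|A|^2-1\big)\,d\tau.$$

Since $\operatorname{curl}v=0$, the second equation of (5) gives $v=2\varepsilon\nabla\theta$. By (4), $\psi=Ae^{i\theta}$ is a classical solution of (1), with $\psi_t\in C(L^2)$.

For $\varepsilon\le1$, the last term in (10) is $\lesssim\mu$ by (9). For $\varepsilon>1$ the same bound follows from the identity $\varepsilon\nabla A=\varepsilon e^{-i\theta}\nabla\psi-\frac i2vA$ and conservation of the energy

$$\int\varepsilon^2|\nabla\psi|^2+\tfrac12(|\psi|^2-1)^2.$$

This energy is initially $\lesssim\mu^2$, and its conservation follows on pairing (1) with $\psi_t$. In both cases $\varepsilon\|\nabla A\|_s\lesssim\mu$.

The function $\psi$ has modulus $\rho=|A|\in[\frac12,\frac32]$ and phase $\theta+\arg A$. So the pair $(a,u)$ given by

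$$\varepsilon a=\sqrt2\,(|A|^2-1),\qquad\varepsilon u=v+2\operatorname{Im}\frac{\varepsilon\nabla A}{A}$$

solves (2) with data $(a^0,u^0)$. Also $\varepsilon^2\nabla a=2\sqrt2\operatorname{Re}(\bar A\,\varepsilon\nabla A)$. Each of $\varepsilon a$, $\varepsilon u$ and $\varepsilon^2\nabla a$ is therefore continuous in $H^s$, with norm $\lesssim\mu$. Dividing by $\varepsilon$ gives (3).

### 2.4. Uniqueness

Let $(a,u)\in C([0,T];H^{s+1}\times H^s)$ be any solution with the given data. Its modulus $\rho$ is continuous, positive, and tends to $1$ at infinity uniformly in $t$. So $\rho$ is bounded away from zero.

If $N\ge2$, then $s>2$, and $\Omega=\operatorname{curl}u\in C(H^1)$ satisfies

$$|\Omega_t+\varepsilon u\cdot\nabla\Omega|\lesssim\varepsilon|\nabla u||\Omega|.$$

The $L^2$ estimate gives $\Omega=0$. In every dimension we thus have $u_t=2\nabla h$, where

$$h=\varepsilon\frac{\Delta\rho}\rho-\frac a{\sqrt2}-\frac\varepsilon4|u|^2\in C(L^2\cap L^\infty).$$

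Put $\varphi=\varphi^0+\int_0^th\,d\tau$, so that $u=2\nabla\varphi$. By (4) with $(A,\theta)=(\rho,\varphi)$, the function $\psi=\rho e^{i\varphi}$ is a bounded solution of (1), and $\psi_t\in C(L^2)$.

The difference $d$ of two such functions has $d(0)=0$ and $d\in C^1(L^2)$. By (1), also $\Delta d\in C(L^2)$. Pairing the equation for $d$ with $d$ gives $\frac d{dt}\|d\|_0^2\le C'\|d\|_0^2$ for some finite $C'$, so $d=0$. Since $\psi$ determines $(a,u)$, Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

This section is not needed for Theorem 1. As in [BDS], we add a Strichartz estimate. The obstacle is that $L$ has a stationary mode, coming from the freedom $(A,\theta)\mapsto(Ae^{i\gamma},\theta-\gamma)$. We use the same freedom to damp that mode. A different dissipative modification of Grenier's system appears in [BCM].

### 3.1. Damping the stationary mode

For real $\gamma$, put $G\gamma=(i\gamma,-2\varepsilon\nabla\gamma)$. Then $LG=0$. The orthogonal projection onto the range of $G$ is $\Pi=G\Gamma$, where

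$$\Gamma U=(G^*G)^{-1}G^*U=(8-4\varepsilon^2\Delta)^{-1}\big(8\operatorname{Im}\alpha+2\varepsilon\operatorname{div}v\big).$$

The Bessel kernel of $(8-4\Delta)^{-1}$ and its gradient are integrable. By scaling, $\Gamma$ is bounded on $L^\infty$ and on every $H^\sigma$, uniformly in $\varepsilon$.

Take $\gamma=\Gamma U$. Add $-i\gamma A$ and $2\varepsilon\nabla\gamma$ to the right sides of the two equations in (5), and add $\gamma$ to $\theta_t$. The changes cancel in (4), so $Ae^{i\theta}$ still solves (1). The system becomes

$$U_t=(L-\Pi)U+\tilde B(U,U),\qquad\tilde B(U,V)=B(U,V)-\big(i(\Gamma U)\beta,0\big), \tag{11}$$

where $V=(\beta,w)$.

Lemma 3 holds for $\tilde B$, with a larger $K$. The projection $\Pi$ preserves the condition $\operatorname{curl}v=0$. It adds at most the norm being estimated to the right side of each differential inequality in §2.2. Hence (7) holds for short times with factors that still tend to $1$, and the convergence and continuity arguments apply unchanged. The new term in the elliptic equation of §2.3 obeys $\|\gamma A\|_{s-1}\lesssim m$.

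It therefore suffices to prove (9) on $[0,c\,m^{-p'}]$ for the Fourier truncations of (11), uniformly in $k$.

### 3.2. The linear estimate

**Lemma 5.** *If $\sigma>N/2$ and the vector component of $F$ is curl-free, then*

$$\|e^{t(L-\Pi)}F\|_{L^p(0,\infty;L^\infty)}\lesssim\|F\|_\sigma.$$

*Proof.* On such fields, the symbol of $L$ is a skew-adjoint $3\times3$ matrix. Its eigenvalues are $0$ and $\pm i\omega$, where $\omega(\xi)=|\xi|\sqrt{2+\varepsilon^2|\xi|^2}$. Thus

$$e^{t(L-\Pi)}=e^{-t}\Pi+e^{it\omega(D)}\Pi_++e^{-it\omega(D)}\Pi_-,$$

where the symbols of $\Pi_\pm$ are orthogonal projections. Sobolev embedding handles the first term. For the others we use the usual argument for the wave equation [GV].

Choose a smooth real radial $\chi$, supported in $\frac12\le|\xi|\le2$, with $\sum_{\lambda\in2^{\mathbb Z}}\chi(\xi/\lambda)=1$ for $\xi\ne0$. Put $\kappa=\sqrt{2+\varepsilon^2\lambda^2}$ and $b=\varepsilon^2\lambda^2/\kappa^2\in[0,1]$. The kernel of $e^{it\omega(D)}\chi^2(D/\lambda)$ is a constant times $\lambda^NI(\kappa\lambda t,\lambda x)$, where

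$$I(\tau,y)=\int e^{i(y\cdot\xi+\tau q(|\xi|))}\chi^2(\xi)\,d\xi,\qquad q(r)=r\sqrt{1-b+br^2}.$$

On $[\frac12,2]$ we have $q'\ge\frac12$, and all derivatives of $q$ are bounded uniformly in $b$. Use polar coordinates. If $|y|\le|\tau|/4$, repeated integration by parts in $r$ gives $|I|\lesssim|\tau|^{-N}$. Otherwise use the classical bound

$$\Big|\int_{S^{N-1}}e^{iry\cdot\nu}\,d\nu\Big|\lesssim|y|^{-(N-1)/2}.$$

Since $\kappa\ge1$ and $I$ is bounded, the kernel is $O\big(\lambda^N(1+\lambda|t|)^{-(N-1)/2}\big)$.

Convolution in time with this bound maps $L^{p'}$ to $L^p$ with norm $\lesssim\lambda^{N-2/p}$. This is Young's inequality for $N\ge3$, and the Hardy–Littlewood–Sobolev inequality for $N=2$. The $TT^*$ argument now gives

$$\|e^{\pm it\omega(D)}\chi(D/\lambda)f\|_{L^pL^\infty}\lesssim\lambda^{N/2-1/p}\langle\lambda\rangle^{-\sigma}\|f\|_\sigma.$$

The sum over $\lambda$ converges because $0<N/2-1/p<\sigma$. ∎

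### 3.3. The nonlinear estimate

We use the standard product and Kato–Ponce inequalities ([KP]; see [T, §3.6] for this form). For $r>0$ and a Fourier multiplier $P$ with symbol in $S^r_{1,0}$,

$$\begin{aligned}
\|fg\|_r&\lesssim\|f\|_{L^\infty}\|g\|_r+\|f\|_r\|g\|_{L^\infty},\\
\|[P,f]g\|_0&\lesssim\|f\|_{W^{1,\infty}}\|g\|_{r-1}+\|f\|_r\|g\|_{L^\infty}.
\end{aligned}$$

Let $U$ now denote the truncated solution. Each $V\in\{U,\partial_1U,\dots,\partial_NU,U_t\}$ satisfies

$$V_t=(L-\Pi)V+P_kF,\qquad F=\tilde B(U,V)+\tilde B(V,U),$$

except that $F$ is replaced by $F/2$ when $V=U$. Set

$$Q=\|U\|_{W^{1,\infty}}\|V\|_{s-1}+\|U\|_s\|V\|_{L^\infty}.$$

Write $F=-\sum_j\partial_j(S_j(U)V)+F_0$. Here $F_0$ is a sum of products of components of $(U,\nabla U,\Gamma U)$ with components of $(V,\Gamma V)$. The product inequality gives

$$\|F_0\|_{s-1}+\|F\|_{s-2}\lesssim Q.$$

The commutator inequality with $P=\Lambda^{s-1}\partial_j$, together with the symmetry of $S_j$, gives $|\langle F,V\rangle_{s-1}|\lesssim Q\|V\|_{s-1}$.

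Define

$$Z(V)=\|V\|_{L^\infty(0,t;H^{s-1})}+\|V\|_{L^p(0,t;L^\infty)},\qquad X=Z(U)+\sum_jZ(\partial_jU).$$

Estimate the first term of $Z(V)$ by the energy inequality, using $\Pi\ge0$. Estimate the second by Duhamel's formula and Lemma 5 with $\sigma=s-2$. With Hölder's inequality in time, this gives

$$Z(V)\lesssim\|V(0)\|_{s-1}+\int_0^tQ\,d\tau\lesssim\|V(0)\|_{s-1}+t^{1/p'}XZ(V). \tag{12}$$

Summing over $V=U,\partial_jU$ gives $X\lesssim m+t^{1/p'}X^2$. Since $X$ is continuous in $t$, the truncated solution exists and satisfies $X\lesssim m$ for $t\le c\,m^{-p'}$, if $c$ is small. For $V=U_t$ we can then absorb the last term of (12), obtaining $Z(U_t)\lesssim\mu$. This proves (9), and hence Theorem 2. ∎

## 4. The factor $\varepsilon$ in (3) is necessary

For $\varepsilon\le1$, (3) bounds $\|(a,u)(t)\|_s$ and $\varepsilon\|a(t)\|_{s+1}$ by a constant times $\|a^0\|_{s+1}+\|u^0\|_s$. We show that the second bound has the best possible dependence on $\varepsilon$.

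Fix $\varepsilon\le1$. Choose a real gradient field $g$ with $\|g\|_s=1$ and Fourier support in $1\le\varepsilon|\xi|\le2$. Take the data $(0,\delta g)$ and let $\delta\to0$.

By Theorem 1, the solution is $O(\delta)$ in $C([0,1];H^{s+1}\times H^s)$. The nonlinear terms of (2) are therefore $O(\delta^2)$ in $H^{s-1}\times H^{s-2}$. By Duhamel's formula, $(a,u)/\delta$ converges in that space to the solution of

$$\mathfrak a_t+\sqrt2\operatorname{div}\mathfrak u=0,\qquad\mathfrak u_t+\sqrt2\,\nabla\big(1-\tfrac{\varepsilon^2}2\Delta\big)\mathfrak a=0$$

with data $(0,g)$. With $\omega=|\xi|\sqrt{2+\varepsilon^2|\xi|^2}$, this solution satisfies

$$|\hat{\mathfrak a}(t,\xi)|=\frac{\sqrt2\,|\xi|}{\omega}\,|\sin(t\omega)|\,|\hat g(\xi)|.$$

At $t=\varepsilon/4$ we have $t\omega\in[\sqrt3/4,\sqrt6/2]$ on the support of $\hat g$, so $|\hat{\mathfrak a}|\ge|\hat g|/5$. By weak lower semicontinuity,

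$$\liminf_{\delta\to0}\ \frac{\|a(\varepsilon/4)\|_{s+1}}{\|a^0\|_{s+1}+\|u^0\|_s}\ge\frac1{5\varepsilon}.$$

Thus no bound in the unweighted $H^{s+1}\times H^s$ norm can hold with a constant independent of $\varepsilon$.
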